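# SCHEDULING A MULTICLASS MANY-SERVER QUEUE: A SHORT PROOF OF ASYMPTOTIC OPTIMALITY IN HEAVY TRAFFIC

Claude

*Autonomous unpublished manuscript*

We revisit the problem of allocating many identical exponential servers among several classes of impatient customers, with renewal arrivals and a discounted cost, in the Halfin–Whitt regime. Atar, Mandelbaum and Reiman proved that preemptive and nonpreemptive policies built from the Hamilton–Jacobi–Bellman (HJB) equation of a diffusion control problem are asymptotically optimal among work-conserving policies. We give a short proof of their theorem, including the analysis of the HJB equation.

The passage to the limit rests on one pathwise identity, which is an instance of the fundamental theorem of calculus. It requires neither limit points of the controlled processes nor stochastic calculus for the queueing system. The same identity shows that the convexity assumption made in the nonpreemptive case is unnecessary.

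**Contents**

1. Introduction
2. The controlled system and its diffusion model
3. The diffusion control problem and the HJB equation
4. Asymptotic optimality
5. Concluding remarks

Appendix

**1. Introduction.** The system studied here has $k$ customer classes and one pool of $n$ interchangeable servers. Arrivals form renewal processes, service and patience times are exponential with class-dependent rates, and a controller decides who is served. Atar, Mandelbaum and Reiman [7] showed that, as $n\to\infty$, the least discounted cost attainable by work-conserving policies tends to the value of a diffusion control problem, and they constructed policies that attain this limit. Our purpose is to reach their theorem by a shorter route. No result of [7] is assumed.

1.1. *The QED regime.* In the regime of Halfin and Whitt [15], also called quality- and efficiency-driven (QED), the number of servers differs from the offered load by an amount of order $\sqrt n$. Queue lengths and idleness are then both of order $\sqrt n$. Scheduling amounts to dividing the total queue among the classes, and this division enters the limiting diffusion through its drift. Harrison and Zeevi [16] analyzed the resulting control problem for linear costs.

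1.2. *Earlier proofs of asymptotic optimality.* The argument of [7] has three parts.

- The HJB equation is solved through comparison with Ornstein–Uhlenbeck processes, continuity of the value, the dynamic programming principle and a quasilinear Dirichlet problem.
- The state, drift, cost and noise are shown to be jointly tight. The limiting noise is identified as a Brownian motion in the filtration of a limit point, and integrals are passed to the limit by a theorem of Kurtz and Protter [21].
- An analysis of excursions shows that a nonpreemptive rule tracks its target.

Atar [6] extended these methods to several server pools, and Arapostathis, Pang and Zheng [4] follow them for the discounted problem with service interruptions. For Markovian models one can instead use martingale arguments or Taylor expansions of the value function; see [1, 5, 10]. The ergodic part of [4] carries generator calculations over to renewal arrivals by adding age variables to the state, under a boundedness assumption on the mean residual life.

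1.3. *Main results and method.* Theorems 1 and 2 below contain Theorems 1–3 of [7]. For nonpreemptive policies we need less: Hölder continuity of the feedback function is weakened to continuity, and convexity of the cost is dropped.

The main step is the following. If $X_t=x+W_t+\int_0^t\beta_s\,ds$, then the path $s\mapsto X_s+W_t-W_s$ is absolutely continuous with derivative $\beta_s$, however rough $W$ may be. Hence, for smooth $\varphi$,

$$
\varphi(X_t)=\varphi(x+W_t)+\int_0^t D\varphi(X_s+W_t-W_s)\cdot\beta_s\,ds. \tag{1}
$$

In the queueing system, $W_t-W_s$ is asymptotically Gaussian and asymptotically independent of $(X_s,\beta_s)$. Taking expectations in (1) and discounting therefore gives an asymptotic Dynkin formula. This replaces the second part of the earlier argument.

The other two parts also become shorter. One piecewise linear Lyapunov function gives all the moment bounds, and the HJB equation is solved before anything is known about the value. Tracking follows by looking at the last time a class entered service.

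Several ingredients are borrowed. The model, the policies, the Hamiltonian gap $K$ in (8), and the shift to the next arrival epoch in Lemma 2 come from [7]. Identity (1) is the additive-noise case of the Alekseev–Gröbner interpolation formula; see [11, 17] for stochastic versions. The Lyapunov function is an unsmoothed form of that of Arapostathis, Hmedi and Pang [3], which builds on Gamarnik and Stolyar [13]. Solving an HJB equation on expanding balls is standard [2]. Corollary 1(ii) is an estimate of Krylov type [20], obtained by resolvent perturbation as in [23]. Mollified feedback functions are used for diffusions in [22]. Our contribution is the use of (1) directly on the queueing system, and the proof organized around it.

1.4. *Organization and notation.* Section 2 sets out the model and the two theorems, which are proved in Sections 3 and 4. The Appendix checks that the proposed policies are admissible.

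We write $\|y\|=\sum_i|y_i|$, $\|y\|_t^*=\sup_{s\le t}\|y(s)\|$, $\mathbf 1=(1,\dots,1)'$ and $\mathbb S^k=\{u\in\mathbb R_+^k:\mathbf 1\cdot u=1\}$. The gradient is $D$, and $C_c^j$ denotes compactly supported $C^j$ functions on $\mathbb R^k$. The symbols $O_P(1)$ and $o_P(1)$ denote sequences that are bounded in probability and that tend to zero in probability. Constants $c$ may vary, but never depend on $n$, on time, or on the policy.

**2. The controlled system and its diffusion model.**

2.1. *The stochastic model.* For each class $i\le k$, let $U_i(1),U_i(2),\dots$ be strictly positive i.i.d. variables with mean $1$ and variance $C_i^2\in[0,\infty)$. The arrival process is

$$
A_i^n(t)=\max\Big\{l\ge0:\sum_{j\le l}U_i(j)\le\lambda_i^nt\Big\},\qquad \lambda^n_i>0.
$$

Let $S_i^n$ and $R_i^n$ be Poisson processes of rates $\mu_i^n>0$ and $\theta_i^n\ge0$. These $3k$ processes are independent.

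The numbers of class-$i$ customers waiting and in service are $\Phi_i^n$ and $\Psi_i^n$. Put $X^n=\Phi^n+\Psi^n$, with $X^n(0)$ deterministic, and

$$
T_i^n(t)=\int_0^t\Psi_i^n(s)\,ds,\qquad \mathring T_i^n(t)=\int_0^t\Phi_i^n(s)\,ds.
$$

The dynamics are

$$
X_i^n(t)=X_i^n(0)+A_i^n(t)-S_i^n(T_i^n(t))-R_i^n(\mathring T_i^n(t)). \tag{2}
$$

2.2. *Scheduling control policies.* A *scheduling control policy* (SCP) is a càdlàg process $\Psi^n$ for which (2) holds with $\Phi^n,\Psi^n\in\mathbb R^k_+$ and $\mathbf 1\cdot\Psi^n\le n$. It is *nonpreemptive* if each $\Psi_i^n+S_i^n\circ T_i^n$ is nondecreasing.

Let $\mathcal F_t^n$ be generated by the paths on $[0,t]$ of $\Phi^n$, $\Psi^n$ and all $A_i^n$, $S_i^n\circ T_i^n$, $R_i^n\circ\mathring T_i^n$. Let $\tau_i^n(t)$ be the first class-$i$ arrival epoch in $[t,\infty)$. Let $\mathcal G_t^n$ be generated by the shifted processes, for $i\le k$,

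$$
A_i^n(\tau_i^n(t)+\cdot)-A_i^n(\tau_i^n(t)),\qquad S_i^n(T_i^n(t)+\cdot)-S_i^n(T_i^n(t)),\qquad R_i^n(\mathring T_i^n(t)+\cdot)-R_i^n(\mathring T_i^n(t)).
$$

DEFINITION 1. An SCP is *admissible* if, for every $t$, $\mathcal F_t^n$ and $\mathcal G_t^n$ are independent, and the shifted $S_i^n$ and $R_i^n$ have the laws of $S_i^n$ and $R_i^n$.

An *event* is an arrival, a service completion or an abandonment. The next fact is a form of the strong Markov property and is proved in the Appendix.

PROPOSITION 1. *Suppose that, under an SCP, $(\Phi^n,\Psi^n)$ is integer valued, starts from a deterministic value, and changes only at event epochs, as a fixed function of its previous value and the events that occur. Then the SCP is admissible.*

2.3. *QED scaling.* Let $\rho_i=\lambda_i/\mu_i$, with $\lambda_i,\mu_i$ as in Assumption 1, and set

$$
\hat X^n=n^{-1/2}(X^n-n\rho),\qquad \hat\Psi^n=n^{-1/2}(\Psi^n-n\rho),\qquad \hat\Phi^n=n^{-1/2}\Phi^n.
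$$

ASSUMPTION 1. There are $\lambda_i,\mu_i>0$, $\theta_i\ge0$, $\hat\lambda_i,\hat\mu_i\in\mathbb R$ and $x\in\mathbb R^k$ such that $\sum_i\lambda_i/\mu_i=1$ and

$$
n^{-1/2}(\lambda_i^n-n\lambda_i)\to\hat\lambda_i,\qquad n^{1/2}(\mu_i^n-\mu_i)\to\hat\mu_i,\qquad\theta_i^n\to\theta_i,\qquad \hat X^n_0\to x.
$$

The centered primitives are

$$
\hat A_i^n(t)=\frac{A_i^n(t)-\lambda_i^nt}{\sqrt n},\qquad \hat S_i^n(t)=\frac{S_i^n(nt)-n\mu_i^nt}{\sqrt n},\qquad \hat R_i^n(t)=\frac{R_i^n(nt)-n\theta_i^nt}{\sqrt n}.
$$

Put $\ell_i^n=n^{-1/2}(\lambda_i^n-n\rho_i\mu_i^n)$, which converges to $\ell_i=\hat\lambda_i-\rho_i\hat\mu_i$. Put also $r_i=(\lambda_i(1+C_i^2))^{1/2}$. We write $r,\mu,\theta$ for the corresponding diagonal matrices.

2.4. *Work conservation and cost.* An SCP is *work conserving* if $\mathbf 1\cdot\Phi^n=(\mathbf 1\cdot X^n-n)^+$. In that case $\hat\Phi^n=(\mathbf 1\cdot\hat X^n)^+u^n$ for an $\mathbb S^k$-valued process $u^n$, which we set to a fixed value when the queue is empty. Equation (2) becomes

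$$
\hat X^n_t=\hat X_0^n+M_t^n+\int_0^tb^n(\hat X_s^n,u_s^n)\,ds,\qquad M_i^n(t)=\hat A_i^n(t)-\hat S_i^n\Big(\frac{T_i^n(t)}n\Big)-\hat R_i^n\Big(\frac{\mathring T_i^n(t)}n\Big). \tag{3}
$$

Here $b^n$ is obtained by substituting $\ell^n,\mu^n,\theta^n$ for $\ell,\mu,\theta$ in

$$
b(y,u)=\ell-\mu y+(\mu-\theta)(\mathbf 1\cdot y)^+u. \tag{4}
$$

Fix $\gamma>0$ and a cost rate $\tilde L$, and let $L(y,u)=\tilde L\big((\mathbf 1\cdot y)^+u,\;y-(\mathbf 1\cdot y)^+u\big)$. The cost of a work-conserving SCP is

$$
C^n=E\int_0^\infty e^{-\gamma t}\tilde L(\hat\Phi_t^n,\hat\Psi_t^n)\,dt=E\int_0^\infty e^{-\gamma t}L(\hat X_t^n,u_t^n)\,dt.
$$

ASSUMPTION 2. (i) $\tilde L$ is continuous.

(ii) For some $m\ge0$, $0\le L(y,u)\le c(1+\|y\|)^m$.

(iii) For some $\varrho\in(0,1)$, $L(\cdot,u)$ is $\varrho$-Hölder on each compact set, uniformly in $u$.

ASSUMPTION 3. There is $p\ge2$ with $p>m$ such that $EU_i(1)^p<\infty$ for all $i$.

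2.5. *Diffusion control problem.* An *admissible system* $\pi$ is a complete filtered probability space carrying a standard $k$-dimensional Brownian motion $W$ and a progressively measurable $\mathbb S^k$-valued process $u$. Since $b$ is Lipschitz in $y$ uniformly in $u$, the equation

$$
X_t=x+rW_t+\int_0^tb(X_s,u_s)\,ds \tag{5}
$$

has a unique solution. Let $C(x,\pi)=E\int_0^\infty e^{-\gamma t}L(X_t,u_t)\,dt$ and $V(x)=\inf_\pi C(x,\pi)$. With $\mathcal L=\frac12\sum_ir_i^2\partial_i^2$, the HJB equation is

$$
\gamma f-\mathcal Lf=H(\cdot,Df),\qquad H(y,a)=\min_{u\in\mathbb S^k}\,[\,b(y,u)\cdot a+L(y,u)\,]. \tag{6}
$$

THEOREM 1. *Let $L$ be any continuous function satisfying Assumption 2(ii) and (iii). Then $V\in C^{2,\varrho}_{\rm loc}(\mathbb R^k)$, it is the only $C^2$ solution of (6) with polynomial growth, and*

$$
0\le V(y)\le c(1+\|y\|)^m,\qquad\|DV(y)\|\le c(1+\|y\|)^{m+1}. \tag{7}
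$$

*Define*

$$
K(y,u)=b(y,u)\cdot DV(y)+L(y,u)-H(y,DV(y))\ge0. \tag{8}
$$

*There is a Borel $h:\mathbb R^k\to\mathbb S^k$ with $K(y,h(y))=0$ for all $y$. For any such $h$ and any $x$, there is an admissible system with $u_t=h(X_t)$ and $C(x,\pi)=V(x)$.*

From now on $h$ is any such function.

2.6. *SCPs built from a feedback function.* Given a Borel $g:\mathbb R^k\to\mathbb S^k$, let $q^g(y)=(\mathbf 1\cdot y)^+g(y)$. Both rules below aim at the queue vector $\sqrt n\,q^g(\hat X^n)$.

*P-SCP$(g)$.* Whenever

$$
\min_iX_i^n\ge(\mathbf 1\cdot X^n-n)^+, \tag{9}
$$

obtain $\Phi^n$ from $\sqrt n\,q^g(\hat X^n)$ by rounding down the first $k-1$ coordinates and adjusting the last so that the sum is unchanged. The rounding error is at most $2k$, and (9) ensures $\Psi^n\ge0$. When (9) fails, fill the servers by static priority, highest index first.

*N-SCP$(g)$.* Start from any deterministic work-conserving division of $X^n(0)$. An arrival who finds a free server takes it. When a service ends and the queue is not empty, the freed server takes a customer of the largest class $i$ for which

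$$
\Phi_i^n\ge\sqrt n\,q_i^g(\hat X^n)\vee1,
$$

the values being read just before the completion. Such a class exists because $\Phi^n$ and $\sqrt n\,q^g(\hat X^n)$ are nonnegative vectors with the same positive sum. Simultaneous events are handled one by one in a fixed order, abandonments first.

Both rules are work conserving, and both are admissible by Proposition 1. The second is nonpreemptive. Let $\mathbb X=\{y:\mathbf 1\cdot y>0\}$.

THEOREM 2. *Let Assumptions 1–3 hold. Every sequence of work-conserving admissible SCPs satisfies $\liminf_nC^n\ge V(x)$. Moreover, $C^n\to V(x)<\infty$ under each of the following:*

(i) *P-SCP$(h)$;*

(ii) *N-SCP$(h)$, provided $h$ is continuous on $\mathbb X$;*

(iii) *N-SCP$(h_n)$, for a suitable sequence of smooth functions $h_n:\mathbb R^k\to\mathbb S^k$.*

REMARK 1. In Theorem 2 of [7], part (ii) assumes that $h$ is locally Hölder on $\mathbb X$, and part (iii) assumes that $L(y,\cdot)$ is convex.

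**3. The diffusion control problem and the HJB equation.**

3.1. *A pathwise estimate.* The following deterministic bound serves both the diffusion and the queueing system.

LEMMA 1. *Let $w$ be càdlàg, let $u$ be measurable and $\mathbb S^k$-valued, and suppose that $y(t)=w(t)+\int_0^tb(y(s),u(s))\,ds$. Then*

$$
\|y\|_t^*\le c(1+t)(1+\|w\|_t^*).
$$

*The same holds, with one constant, for all the $b^n$ in place of $b$.*

PROOF. Choose $\varepsilon\in(0,1]$ with $\varepsilon\theta_i\le\mu_i$ for all $i$, and let

$$
N(z)=\sum_i\frac{z_i^++\varepsilon z_i^-}{\mu_i}.
$$

Put $\sigma_i=1$ if $z_i\ge0$ and $\sigma_i=-\varepsilon$ otherwise. Then $\sigma_iz_i\ge z_i^+$ and $\sigma_i(1-\theta_i/\mu_i)\le1$. So by (4),

$$
\sum_i\frac{\sigma_ib_i(z,u)}{\mu_i}\le c-\sum_iz_i^++(\mathbf 1\cdot z)^+\le c.
$$

The path $z=y-w$ is absolutely continuous, $z(0)=0$, and $\|\dot z-b(z,u)\|\le c\|w\|$. Since $\dot z_i=0$ a.e. on $\{z_i=0\}$, for a.e. $t$ we have

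$$
\frac d{dt}N(z)=\sum_i\frac{\sigma_i\dot z_i}{\mu_i}\le c(1+\|w\|).
$$

Integrate, and use $\|z\|\le cN(z)$. The constants depend only on upper bounds for $|\ell_i|,\mu_i,1/\mu_i,\theta_i$, which gives the last claim. $\square$

Apply the lemma to (5) with $w=x+rW$, and sum over unit time intervals. For every $q\ge0$ and every $\pi$,

$$
E\sup_{t\ge0}e^{-\gamma t/2}(1+\|X_t\|)^q\le c_q(1+\|x\|)^q. \tag{10}
$$

In particular, $C(x,\pi)\le c(1+\|x\|)^m$.

3.2. *Existence and verification.* We use four textbook facts. Below, $B$ is an open ball and $B'$ is a smaller concentric ball.

**(a)** The problem $\gamma w-\mathcal Lw=\phi$ in $B$, $w=0$ on $\partial B$, defines a bounded linear map $\phi\mapsto w$ from $C^\varrho(\bar B)$ to $C^{2,\varrho}(\bar B)$. Also, every $w\in C^{2,\varrho}(\bar B)$ satisfies $\|w\|_{C^{2,\varrho}(B')}\le c(\sup|w|+\|\gamma w-\mathcal Lw\|_{C^\varrho(B)})$. See [14], Theorems 6.6 and 6.14 and Corollary 6.3.

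**(b)** If $w\in C^2(\bar B)$ and $\mathcal Lw+\beta\cdot Dw=\phi$ with $\beta,\phi$ bounded and measurable, then $\|w\|_{C^{1,\varrho}(B')}\le c(\sup|w|+\sup|\phi|)$. Here $c$ depends on $\beta$ only through a bound on $\sup\|\beta\|$. If $w=0$ on $\partial B$, one may take $B'=B$. See [14], Theorems 8.32 and 8.33.

**(c)** A continuous compact map $\mathcal T$ of a Banach space into itself has a fixed point if the solutions of $v=\sigma\mathcal Tv$, $\sigma\in[0,1]$, form a bounded set ([14], Theorem 11.3).

**(d)** A continuous function of $(y,u)$ admits a Borel selection of minimizers over $u\in\mathbb S^k$ ([8], Proposition 7.33).

By (d), for each $C^1$ function $v$ there is a Borel $u(\cdot)$ with

$$
H(y,Dv(y))=b(y,u(y))\cdot Dv(y)+L(y,u(y)).
$$

Thus (b) applies to solutions of (6). Note also that, on bounded sets, $H(y,a)$ is $\varrho$-Hölder in $y$ and Lipschitz in $a$.

PROOF OF THEOREM 1. *Step 1: a solution on each ball.* Let $B_j$ be the ball of radius $j$ about the origin. For $v\in C^{1,\varrho}(\bar B_j)$, let $\mathcal Tv$ be the solution in (a) with $\phi=H(\cdot,Dv)$. By (a), $\mathcal T$ is compact on $C^{1,\varrho}(\bar B_j)$. The maximum principle gives $\sup|\mathcal Tv-\mathcal Tv'|\le c\sup\|Dv-Dv'\|$, which together with compactness gives continuity.

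Suppose $v=\sigma\mathcal Tv$. Evaluating $\gamma v-\mathcal Lv=\sigma H(\cdot,Dv)$ at interior extrema shows that $0\le\gamma v\le\max_{\bar B_j\times\mathbb S^k}L$. Then (b) bounds $v$ in $C^{1,\varrho}(\bar B_j)$, uniformly in $\sigma$. By (c), equation (6) has a nonnegative solution $f_j\in C^{2,\varrho}(\bar B_j)$ that vanishes on $\partial B_j$.

*Step 2: a solution on $\mathbb R^k$.* Let $f\in C^2(\bar B_j)$ solve (6), and define $K_f\ge0$ by (8) with $f$ in place of $V$. For $x\in B_j$ and any $\pi$, let $\tau_j$ be the exit time of $X$ from $B_j$. Itô's formula gives

$$
f(x)+E\int_0^{\tau_j}e^{-\gamma t}K_f(X_t,u_t)\,dt=E\int_0^{\tau_j}e^{-\gamma t}L(X_t,u_t)\,dt+E\big[e^{-\gamma\tau_j}f(X_{\tau_j});\tau_j<\infty\big]. \tag{11}
$$

Taking $f=f_j$ yields $0\le f_j(x)\le C(x,\pi)\le c(1+\|x\|)^m$, with $c$ independent of $j$.

Suppose the unit ball about $y$ lies in $B_j$, and put $\delta=(1+\|y\|)^{-1}$. On the unit ball, $w(z)=f_j(y+\delta z)$ solves an equation as in (b), with

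$$
\|\beta\|=\delta\|b\|\le c,\qquad |w|+|\phi|\le c(1+\|y\|)^m.
$$

Hence the $C^{1,\varrho}$ norm of $w$ on the ball of radius $1/2$ is at most $c(1+\|y\|)^m$. In particular, $\|Df_j(y)\|\le c(1+\|y\|)^{m+1}$.

It also follows that, on any fixed ball, the $f_j$ with $j$ large are bounded in $C^{1,\varrho}$. By the interior estimate in (a), they are then bounded in $C^{2,\varrho}$ on any fixed ball. A subsequence converges in $C^2_{\rm loc}$ to a solution of (6) that belongs to $C^{2,\varrho}_{\rm loc}$ and obeys the bounds (7).

*Step 3: verification.* Let $f$ be any $C^2$ solution on $\mathbb R^k$ with polynomial growth. Let $j\to\infty$ in (11). The last term vanishes by (10) and dominated convergence, so

$$
C(x,\pi)=f(x)+E\int_0^\infty e^{-\gamma t}K_f(X_t,u_t)\,dt.
$$

By (d) there is a Borel $h$ with $K_f(y,h(y))\equiv0$. An SDE with constant nonsingular diffusion matrix and Borel drift of linear growth has a weak solution ([18], Proposition 5.3.6). So for any such $h$ there is a system with $u_t=h(X_t)$. Its cost is $f(x)$, and no system costs less. Hence $f=V$, and all the assertions follow. $\square$

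**4. Asymptotic optimality.** Throughout this section Assumptions 1–3 hold, and a sequence of work-conserving admissible SCPs is given.

4.1. *The noise.* We use two classical facts about renewal processes.

First, $\hat A_i^n,\hat S_i^n,\hat R_i^n$ converge jointly in law to independent driftless Brownian motions with variance parameters $\lambda_iC_i^2,\mu_i,\theta_i$ ([9], Theorem 14.6). In particular, they are *asymptotically equicontinuous*: on a bounded interval, their moduli of continuity at scale $\delta$ tend to zero in probability as $n\to\infty$ and then $\delta\to0$.

Second, if a renewal process $\mathcal N$ has inter-event times with mean $1$ and finite $p$th moment, $p\ge2$, then ([19], Theorem 4)

$$
E\sup_{s\le t}|\mathcal N(s)-s|^p\le c(1+t)^{p/2}. \tag{12}
$$

Define $\beta^n$ and $W^n$ by

$$
\beta_t^n=b(\hat X_t^n,u_t^n),\qquad \hat X_t^n=x+W_t^n+\int_0^t\beta_s^n\,ds. \tag{13}
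$$

LEMMA 2. (i) *$E(\|\hat X^n\|_t^*)^p\le c(1+t)^{2p}$.*

(ii) *$W^n\Rightarrow rW$, and $\hat X^n$ is asymptotically equicontinuous.*

(iii) *For $0\le s<t$ there are $\mathcal G_s^n$-measurable vectors $\xi^n$ with $W_t^n-W_s^n=\xi^n+o_P(1)$.*

PROOF. (i) For $s\le t$ we have

$$
T_i^n(s)/n\le t,\qquad \mathring T_i^n(s)/n\le\zeta:=t\big(X_i^n(0)+A_i^n(t)\big)/n.
$$

The variable $\zeta$ is independent of $R_i^n$, and $\zeta\le ct(1+t+|\hat A_i^n(t)|)$. Apply (12) to $\hat A_i^n$, to $\hat S_i^n$ and, conditionally on $\zeta$, to $\hat R_i^n$. This gives $E(\|M^n\|_t^*)^p\le c(1+t)^p$. Now apply Lemma 1 to (3).

(ii) Since $\|\hat\Phi^n\|+\|\hat\Psi^n\|\le3\|\hat X^n\|$, part (i) gives

$$
\sup_{s\le t}\Big(\big|T_i^n(s)/n-\rho_is\big|+\mathring T_i^n(s)/n\Big)=n^{-1/2}O_P(1). \tag{14}
$$

Also $\|b^n(y,u)-b(y,u)\|\le o(1)(1+\|y\|)$. Compare (3) with (13) and use asymptotic equicontinuity of the primitives. Uniformly on bounded intervals,

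$$
W_i^n(s)=\hat A_i^n(s)-\hat S_i^n(\rho_is)+o_P(1). \tag{15}
$$

As $\lambda_iC_i^2+\mu_i\rho_i=r_i^2$, we obtain $W^n\Rightarrow rW$. The claim about $\hat X^n$ follows from (13), because $\|\beta^n\|_t^*=O_P(1)$.

(iii) Take

$$
\xi_i^n=\hat A_i^n\big(\tau_i^n(s)+t-s\big)-\hat A_i^n\big(\tau_i^n(s)\big)-\hat S_i^n\Big(\frac{T_i^n(s)}n+\rho_i(t-s)\Big)+\hat S_i^n\Big(\frac{T_i^n(s)}n\Big).
$$

This is $\mathcal G_s^n$-measurable. The number of class-$i$ arrivals in any fixed interval tends to infinity in probability, so $\tau_i^n(s)=s+o_P(1)$. The claim follows from (14), (15) and asymptotic equicontinuity. $\square$

4.2. *A resolvent identity.* For a function $F$ of $(y,u)$, or of $y$ alone, write

$$
\langle F\rangle_n=E\int_0^\infty e^{-\gamma t}F(\hat X_t^n,u_t^n)\,dt.
$$

Thus $C^n=\langle L\rangle_n$, and Lemma 2(i) gives

$$
\big\langle(1+\|y\|)^p\big\rangle_n\le c. \tag{16}
$$

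Let $Q_t\varphi(y)=E\varphi(y+rW_t)$ be the heat semigroup, and let $J\varphi=\int_0^\infty e^{-\gamma t}Q_t\varphi\,dt$ be its resolvent.

PROPOSITION 2. *For every $\varphi\in C_c^\infty$,*

$$
\langle\varphi-b\cdot DJ\varphi\rangle_n\to J\varphi(x).
$$

PROOF. Put $\psi=D\varphi$, which is bounded and Lipschitz. By (1) and (13),

$$
E\varphi(\hat X_t^n)=E\varphi(x+W_t^n)+\int_0^tE\big[\psi(\hat X_s^n+W_t^n-W_s^n)\cdot\beta_s^n\big]\,ds. \tag{17}
$$

The first term on the right tends to $Q_t\varphi(x)$.

Fix $s<t$. Since $\beta_s^n$ is bounded in $L^2$, replacing $W_t^n-W_s^n$ by $\xi^n$ changes the integrand in (17) by $o(1)$. By admissibility, $\xi^n$ is independent of $(\hat X_s^n,\beta_s^n)$. Moreover $\xi^n\Rightarrow rW_{t-s}$, and weak convergence is uniform over functions with a common bound and Lipschitz constant. So $E\psi(y+\xi^n)\to Q_{t-s}\psi(y)$ uniformly in $y$. Therefore

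$$
E\big[\psi(\hat X_s^n+W_t^n-W_s^n)\cdot\beta_s^n\big]=E\big[Q_{t-s}\psi(\hat X_s^n)\cdot\beta_s^n\big]+o(1).
$$

By Lemma 2(i), the error is also bounded by $c(1+s)^2$.

Multiply (17) by $e^{-\gamma t}$ and integrate over $t$. The errors vanish by dominated convergence. The result follows from Fubini's theorem, since $\int_s^\infty e^{-\gamma t}Q_{t-s}\psi\,dt=e^{-\gamma s}DJ\varphi$. $\square$

COROLLARY 1. (i) *If $f\in C_c^2$, then $\langle\gamma f-\mathcal Lf-b\cdot Df\rangle_n\to f(x)$.*

(ii) *If $\varphi\in C_c^0$, then $\limsup_n|\langle\varphi\rangle_n|\le c\|\varphi\|_{L^{k+1}}$, with $c$ independent of $\varphi$.*

PROOF. By mollification and (16), it suffices to treat $f,\varphi\in C_c^\infty$. For (i), apply Proposition 2 to $\varphi=\gamma f-\mathcal Lf$, for which $J\varphi=f$.

For (ii), Hölder's inequality applied to the Gaussian kernel gives, with $\alpha=k/(2k+2)$,

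$$
\sup|Q_t\varphi|\le ct^{-\alpha}\|\varphi\|_{L^{k+1}},\qquad\sup\|DQ_t\varphi\|\le ct^{-\alpha-1/2}\|\varphi\|_{L^{k+1}}.
$$

As $\alpha<1/2$, both $J\varphi$ and $DJ\varphi$ are bounded by $c\|\varphi\|_{L^{k+1}}$. Now use Proposition 2 and $\langle\|b\|\rangle_n\le c$. $\square$

Fix a smooth $\chi:\mathbb R^k\to[0,1]$ that equals $1$ for $\|y\|\le1$ and $0$ for $\|y\|\ge2$. Let $\chi_\kappa(y)=\chi(y/\kappa)$.

PROPOSITION 3. *For $\kappa\ge1\vee\|x\|$, with $c$ independent of $\kappa$,*

$$
\limsup_n\big|C^n-V(x)-\langle\chi_\kappa K\rangle_n\big|\le c\kappa^{m-p}.
$$

PROOF. By (6) and (8), $\gamma V-\mathcal LV-b\cdot DV=L-K$. Hence $f=\chi_\kappa V$ satisfies

$$
\gamma f-\mathcal Lf-b\cdot Df=L-\chi_\kappa K-e_\kappa,
$$

where

$$
e_\kappa=(1-\chi_\kappa)L+V(\mathcal L\chi_\kappa+b\cdot D\chi_\kappa)+\sum_ir_i^2\,\partial_i\chi_\kappa\,\partial_iV.
$$

This error vanishes for $\|y\|<\kappa$, and $\|D\chi_\kappa\|+|\mathcal L\chi_\kappa|\le c/(1+\|y\|)$. So by (7),

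$$
|e_\kappa|\le c(1+\|y\|)^m1_{\{\|y\|\ge\kappa\}}\le c\kappa^{m-p}(1+\|y\|)^p.
$$

Apply Corollary 1(i) and (16). $\square$

4.3. *The proposed SCPs.* It remains to show that the two rules reach their target.

LEMMA 3. *Suppose the policies are P-SCP$(g)$ with $g$ Borel, or N-SCP$(g)$ with $g$ Borel and continuous on $\mathbb X$. Then, for every $t>0$,*

$$
\hat\Phi_t^n-q^g(\hat X_t^n)=o_P(1).
$$

PROOF. For P-SCP$(g)$, since $\hat X_t^n=O_P(1)$ and every $\rho_i>0$, condition (9) holds at time $t$ with probability tending to $1$. When it holds, the difference has norm at most $2k/\sqrt n$.

For N-SCP$(g)$, note that $q^g$ is continuous on all of $\mathbb R^k$, because $g$ is bounded. Fix $i$. Let $\sigma=\sigma^n$ be the last time in $(0,t]$ at which a class-$i$ customer enters service, with $\sigma=0$ if there is none. On $(\sigma,t]$, the process $\Psi_i^n$ changes only through completions. So by (14),

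$$
0\le\hat\Psi_i^n(\sigma)-\hat\Psi_i^n(t)=\frac{S_i^n(T_i^n(t))-S_i^n(T_i^n(\sigma))}{\sqrt n}=\sqrt n\,\mu_i^n\rho_i(t-\sigma)+O_P(1).
$$

Since $\|\hat\Psi^n\|_t^*=O_P(1)$, this forces $t-\sigma=o_P(1)$. Hence $P(\sigma>0)\to1$, and $\hat X^n_t-\hat X^n_\sigma=o_P(1)$ by Lemma 2(ii).

Whenever a class-$i$ customer is sent to a server, the state just before that event satisfies $\hat\Phi_i^n\ge q_i^g(\hat X^n)$. (If the customer is an arrival who finds a free server, both sides are zero.) At most $3k$ events occur at one instant. So on $\{\sigma>0\}$ that state is within $c/\sqrt n$ of the scaled state at time $\sigma$. By uniform continuity of $q^g$ on compact sets,

$$
\hat\Phi_i^n(\sigma)\ge q_i^g(\hat X_t^n)-o_P(1).
$$

Using $\hat\Psi_i^n(t)\le\hat\Psi_i^n(\sigma)$, we get

$$
\hat\Phi_i^n(t)\ge\hat\Phi_i^n(\sigma)+\hat X_i^n(t)-\hat X_i^n(\sigma)\ge q_i^g(\hat X_t^n)-o_P(1).
$$

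This holds for every $i$. The vectors $\hat\Phi_t^n$ and $q^g(\hat X_t^n)$ have the same sum, so the lemma follows. $\square$

PROOF OF THEOREM 2. Since $K\ge0$ and $p>m$, the lower bound follows from Proposition 3 on letting $\kappa\to\infty$.

Now consider either policy of Lemma 3, and put $K^g(y)=K(y,g(y))$. By (4) and Assumption 2(i), $K(y,u)$ is a continuous function of the pair $(y,(\mathbf 1\cdot y)^+u)$. It is therefore bounded and uniformly continuous in that pair for $\|y\|\le2\kappa$. Lemma 3 and bounded convergence give $\langle\chi_\kappa K\rangle_n-\langle\chi_\kappa K^g\rangle_n\to0$. So by Proposition 3,

$$
\limsup_nC^n\le V(x)+c\kappa^{m-p}+\limsup_n\langle\chi_\kappa K^g\rangle_n. \tag{18}
$$

For $g=h$ we have $K^g=0$. Letting $\kappa\to\infty$ proves (i) and (ii).

For (iii), let $g_j$ be the convolution of $h$ with a standard mollifier of radius $1/j$. It is smooth, it takes values in the convex set $\mathbb S^k$, and $g_j\to h$ almost everywhere. Thus the functions $K^{g_j}$ are continuous, locally uniformly bounded, and converge to $K^h=0$ almost everywhere. Consequently $\|\chi_\kappa K^{g_j}\|_{L^{k+1}}\to0$ for each $\kappa$.

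Let $C^n_j$ be the cost of N-SCP$(g_j)$, and let $a_j=\limsup_nC_j^n$. By (18) and Corollary 1(ii),

$$
a_j\le V(x)+c\kappa^{m-p}+c\|\chi_\kappa K^{g_j}\|_{L^{k+1}}.
$$

Letting $j\to\infty$ and then $\kappa\to\infty$ gives $\limsup_ja_j\le V(x)$. Choose $1=n_0<n_1<n_2<\cdots$ such that $C_j^n\le a_j+1/j$ for $n\ge n_j$ and $j\ge1$. Set $h_n=g_{j\vee1}$ for $n_j\le n<n_{j+1}$. Under N-SCP$(h_n)$ we then have $\limsup_nC^n\le V(x)$, and the lower bound completes the proof. $\square$

**5. Concluding remarks.**

1. *Strictly convex costs.* If $L(y,\cdot)$ is strictly convex for each $y\in\mathbb X$, then the minimizer $h(y)$ is unique there. By compactness of $\mathbb S^k$ it is continuous on $\mathbb X$, so Theorem 2(ii) applies without any further regularity estimate.

2. *Other nonpreemptive rules.* Lemma 3 uses only that a class is not sent to service while its queue is more than a bounded number of customers below target. The way ties are broken is immaterial, as is whether the target is read just before or just after the completion.

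## APPENDIX

PROOF OF PROPOSITION 1. This is the usual discretization argument, applied to a multiparameter stopping time (cf. [12], Chapter 6). Fix $n$ and $t$, and drop the index $n$. The system is constructed event by event. Only finitely many events occur in $[0,t]$, since departures cannot exceed the initial population plus the arrivals.

Let $\nu_i=A_i(t-)+1$, with $A_i(0-)=0$, so that $\tau_i(t)$ is the epoch of the $\nu_i$th class-$i$ arrival. Put $\Sigma=(\nu_i,T_i(t),\mathring T_i(t))_{i\le k}$.

For deterministic $z=(l_i,a_i,a_i')_{i\le k}\in(\mathbb N\times\mathbb R_+^2)^k$, let $\mathcal H_z$ be generated by $U_i(1),\dots,U_i(l_i)$, by $S_i$ on $[0,a_i]$, and by $R_i$ on $[0,a_i']$, for $i\le k$. The remaining data

$$
\Xi_z=\big(U_i(l_i+\cdot),\ S_i(a_i+\cdot)-S_i(a_i),\ R_i(a_i'+\cdot)-R_i(a_i')\big)_{i\le k}
$$

are independent of $\mathcal H_z$ and have the law of $(U_i,S_i,R_i)_{i\le k}$.

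We claim that $\Gamma\cap\{\Sigma\le z\}\in\mathcal H_z$ for every $\Gamma\in\mathcal F_t$. Run the same rule in a second system, in which $A_i$ stops after $l_i$ arrivals and $S_i,R_i$ are frozen after $a_i,a_i'$. This system is $\mathcal H_z$-measurable. The set $\{\nu_i\le l_i\text{ for all }i\}$ belongs to $\mathcal H_z$, and on it the two systems have the same arrivals on $[0,t]$.

On that set, by induction over events, the systems agree on $[0,t]$ up to and including the first time that some clock $T_i$ or $\mathring T_i$ is about to exceed its bound. That time is the same in both systems. Hence $\{\Sigma\le z\}$ can be read off the second system, and on this set the two agree on $[0,t]$. The claim follows.

Let $\Sigma^\delta$ be $\Sigma$ with its clock coordinates rounded up to multiples of $\delta$. By the claim, $\Gamma\cap\{\Sigma^\delta=z\}\in\mathcal H_z$ for each lattice point $z$. Summing over $z$ shows that $\Xi_{\Sigma^\delta}$ is independent of $\mathcal F_t$ and has the law of $(U_i,S_i,R_i)_{i\le k}$. Let $\delta\to0$. By right continuity, the same holds for $\Xi_\Sigma$. Since $\mathcal G_t\subset\sigma(\Xi_\Sigma)$, both requirements of Definition 1 are met. $\square$

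## REFERENCES

[1] ARAPOSTATHIS, A., BISWAS, A. and PANG, G. (2015). Ergodic control of multi-class $M/M/N+M$ queues in the Halfin–Whitt regime. *Ann. Appl. Probab.* **25** 3511–3570.

[2] ARAPOSTATHIS, A., BORKAR, V. S. and GHOSH, M. K. (2012). *Ergodic Control of Diffusion Processes.* Cambridge Univ. Press.

[3] ARAPOSTATHIS, A., HMEDI, H. and PANG, G. (2018). On uniform exponential ergodicity of Markovian multiclass many-server queues in the Halfin–Whitt regime. arXiv:1812.03528.

[4] ARAPOSTATHIS, A., PANG, G. and ZHENG, Y. (2019). Optimal scheduling of critically loaded multiclass $GI/M/n+M$ queues in an alternating renewal environment. arXiv:1908.06329.

[5] ATA, B. and GURVICH, I. (2012). On optimality gaps in the Halfin–Whitt regime. *Ann. Appl. Probab.* **22** 407–455.

[6] ATAR, R. (2005). Scheduling control for queueing systems with many servers: Asymptotic optimality in heavy traffic. *Ann. Appl. Probab.* **15** 2606–2650.

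[7] ATAR, R., MANDELBAUM, A. and REIMAN, M. I. (2004). Scheduling a multi class queue with many exponential servers: Asymptotic optimality in heavy traffic. *Ann. Appl. Probab.* **14** 1084–1134.

[8] BERTSEKAS, D. P. and SHREVE, S. E. (1978). *Stochastic Optimal Control: The Discrete Time Case.* Academic Press.

[9] BILLINGSLEY, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley.

[10] BRAVERMAN, A., GURVICH, I. and HUANG, J. (2018). On the Taylor expansion of value functions. arXiv:1804.05011.

[11] DEL MORAL, P. and SINGH, S. S. (2019). Backward Itô–Ventzell and stochastic interpolation formulae. arXiv:1906.09145.

[12] ETHIER, S. N. and KURTZ, T. G. (1986). *Markov Processes: Characterization and Convergence.* Wiley.

[13] GAMARNIK, D. and STOLYAR, A. L. (2012). Multiclass multiserver queueing system in the Halfin–Whitt heavy traffic regime: Asymptotics of the stationary distribution. *Queueing Syst.* **71** 25–51.

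[14] GILBARG, D. and TRUDINGER, N. S. (1983). *Elliptic Partial Differential Equations of Second Order*, 2nd ed. Springer.

[15] HALFIN, S. and WHITT, W. (1981). Heavy-traffic limits for queues with many exponential servers. *Oper. Res.* **29** 567–588.

[16] HARRISON, J. M. and ZEEVI, A. (2004). Dynamic scheduling of a multiclass queue in the Halfin–Whitt heavy traffic regime. *Oper. Res.* **52** 243–257.

[17] HUDDE, A., HUTZENTHALER, M., JENTZEN, A. and MAZZONETTO, S. (2018). On the Itô–Alekseev–Gröbner formula for stochastic differential equations. arXiv:1812.09857.

[18] KARATZAS, I. and SHREVE, S. E. (1991). *Brownian Motion and Stochastic Calculus*, 2nd ed. Springer.

[19] KRICHAGINA, E. V. and TAKSAR, M. I. (1992). Diffusion approximation for $GI/G/1$ controlled queues. *Queueing Syst.* **12**. doi:10.1007/BF01158808.

[20] KRYLOV, N. V. (1980). *Controlled Diffusion Processes.* Springer.

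[21] KURTZ, T. G. and PROTTER, P. (1991). Weak limit theorems for stochastic integrals and stochastic differential equations. *Ann. Probab.* **19** 1035–1070.

[22] PRADHAN, S. and YÜKSEL, S. (2024). Near optimality of Lipschitz and smooth policies in controlled diffusions. arXiv:2405.16223.

[23] STROOCK, D. W. and VARADHAN, S. R. S. (1979). *Multidimensional Diffusion Processes.* Springer.
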